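# Topological recursion for ħ-connections of arbitrary rank and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard, Eynard and Marchal proved that the determinantal correlators of a rational Lax pair are computed by topological recursion under six assumptions, including that the spectral curve has genus zero. We treat spectral curves of any genus, over any base curve, with any admissible ramification, and without a Lax pair. We prove that the correlators are given by the non-perturbative (theta-corrected) topological recursion if and only if two explicit local conditions hold. These conditions are automatic for generic systems. We deduce a characterization of the systems of topological type.

## 1. Introduction

To a system $\hbar\partial_x\Psi=L\Psi$ one attaches determinantal correlators $\omega_n$ [BE, BBE]. The problem is to decide when they are computed by topological recursion on the curve $\det(y-L|_{\hbar=0})=0$.

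**Previous results.** After the Painlevé cases [IMS], Belliard, Eynard and Marchal [BEM] gave sufficient conditions for rational Lax pairs of any rank. They assume:

1. an $\hbar$-expansion;
2. genus zero;
3. a regular spectral curve and a smooth auxiliary curve;
4. a special form of the eigenvectors;
5. a bound on the singularities of the $\hbar$-corrections;
6. a transposition symmetry.

They expect that theta-function terms allow one to remove assumption 2 (Remark 2.1 and §5.1). They also ask whether assumption 6 is necessary for the parity of the correlators (§4.5).

Marchal and Orantin [MO] then treated $\mathfrak{sl}_2$ isomonodromic systems, leaving $\mathfrak{gl}_d$ open. Belliard, Bouchard, Kramer and Nelson [BBKN] treated the curves $x=z^r$, $y=z^{s-r}$, together with a shifted recursion. All these results concern genus zero.

In positive genus, the results I know go in the opposite direction and start from a spectral curve. Its non-perturbative differentials [EM, BoE] satisfy determinantal formulas [ABDKS2]. For suitable simply ramified covers of $\mathbb P^1$ they produce a rational differential system [EGMO]; see also [GZ]. These results construct systems, but do not determine which given systems obey the recursion.

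**New results.**

- Theorem A gives necessary and sufficient conditions for a given system to obey the non-perturbative recursion, in any rank and genus and over any base curve.
- Corollary C shows that generic systems satisfy these conditions.
- Corollary D replaces the six assumptions of [BEM] by a necessary and sufficient criterion.
- Corollary E treats $\mathfrak{gl}_d$ isomonodromic systems with an irregular singularity.
- Proposition F answers the parity question.

All statements are about formal series in $\hbar$. No analytic asymptotics are claimed.

## 2. Setting and results

All objects are formal series in $\hbar$, and a subscript $0$, as in $L_0$, denotes the value at $\hbar=0$. The words "holomorphic" and "meromorphic" and the symbol $O(x^{-\nu})$ apply coefficient by coefficient. Poles lie in a fixed finite set, but their orders may grow with the power of $\hbar$.

### 2.1 Systems and correlators

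Let $X$ be a compact connected Riemann surface with a spin structure. A *system* consists of:

- a rank $d$ bundle $\mathcal E$, whose transition matrices may depend on $\hbar$;
- a meromorphic $\hbar$-connection $\nabla$ on $\mathcal E$;
- a kernel $S(x',x):\mathcal E_x\to\mathcal E_{x'}$, a half-form in each variable, whose only singularity is a simple pole on the diagonal with residue $1$.

By solving a linear ODE, we choose local frames in which
$$S(x',x)=\frac{1+O((x-x')^2)}{x-x'}\sqrt{dx\,dx'},\qquad \nabla=\hbar d-L\,dx. \tag{1}$$
A *rational system*, the setting of [BEM], has $X=\mathbb P^1$, $\mathcal E$ trivial and $S=\sqrt{dx\,dx'}/(x-x')$. In general, $S$ is the Szegő kernel, which exists when $\mathcal E_0\otimes\Omega_X^{1/2}$ has no cohomology.

We always assume that the spectral curve $\det(y-L_0(x))=0$ is reduced and irreducible. Let $\pi:\Sigma\to X$ be its compact normalization, let $\mathsf g$ be its genus, and put $\lambda=y\,dx$. Let $U\subset\Sigma$ be the preimage of the set where $L$ is holomorphic and $L_0$ has distinct eigenvalues. Write $\widetilde U$ for the universal cover of $U$.

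The eigenprojector $M_0(z)$ of $L_0$, for $z\in\Sigma$, extends uniquely to a projector $M(z)$ with $\hbar\partial_xM=[L,M]$ (§3). On $\widetilde U$ we have $M=\psi\phi$, where $\phi\psi=1$ and $e^{\int\lambda/\hbar}\psi$ is the WKB solution. Define
$$K(a,b)=\phi(b)\,S(\pi b,\pi a)\,\psi(a),\qquad \omega_1=\hbar^{-1}\operatorname{tr}(LM)\,dx,$$
$$\omega_n=\frac{(-1)^{n-1}}{n}\sum K(z_{i_1},z_{i_2})K(z_{i_2},z_{i_3})\cdots K(z_{i_n},z_{i_1})\qquad(n\ge2). \tag{2}$$
The sum is over all orderings of $1,\dots,n$. Each term is the trace of a product of $M$'s and $S$'s, so $\omega_n$ is meromorphic on $\Sigma^n$. For rational systems these are the correlators of [BEM].

### 2.2 Topological recursion

A *turning point* is a ramification point $p$ of $\pi$ at which $\lambda$ has no pole. Let $\mathcal T$ be the set of turning points. Near $p\in\mathcal T$ write $x=\zeta^r$. The spectral curve is *admissible* if each $p\in\mathcal T$ is of one of two kinds:

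- $y$ is holomorphic at $p$ and $dy(p)\neq0$; we then set $s=r+1$;
- $y$ has a pole of order $r-s$ at $p$, with $1\le s<r$ and $r\equiv\pm1 \pmod s$.

These are the usual conditions for the recursion to be well defined [BBCCN]. The regular curves of [BEM] are admissible, with $s=r\pm1$.

Fix a symplectic basis of cycles $\mathcal A_j,\mathcal B_j$ on $\Sigma$. Let $v=(v_j)$ be the normalized holomorphic forms, $\tau$ the period matrix, and $\theta$ the Riemann theta function. Let $E$ be the prime form, with $E(a,b)\sim (x_a-x_b)/\sqrt{dx_a\,dx_b}$, and put $B=d_ad_b\log E$.

A *family* is a sequence of symmetric meromorphic $n$-differentials $\omega_n$ such that
$$\hat\omega_n:=\omega_n-\delta_{n1}\hbar^{-1}\lambda-\delta_{n2}B$$
is a power series in $\hbar$, holomorphic on $U^n$. For $p\in\mathcal T$, let $Z=Z(x)$ be the set of $r$ points near $p$ above $x$. For a tuple $J$ of points of $U$, put
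$$Q_k(x;J)=\frac1{dx^k}\sum_{I\subset Z,\ |I|=k}\ \sum_{\mathcal P}\ \prod_{P\in\mathcal P}\omega_{|P|}(P),$$
where $\mathcal P$ runs over the partitions of $I\sqcup J$ all of whose blocks meet $I$. The *loop equations* require, for all $p$ and $J$, that
$$Q_k(x;J)=O(x^{-\nu_k}),\qquad \nu_k=k-1-\Big\lfloor \frac{s(k-1)}r\Big\rfloor,\qquad 1\le k\le r. \tag{3}$$

Let $\omega^\bullet(J)$ denote the sum of $\prod\omega_{|P|}(P)$ over all partitions of $J$. Define $Q_k^\bullet$ like $Q_k$, but using all partitions. Then
$$Q_k^\bullet(x;J)=\sum_{J'\subset J}Q_k(x;J')\,\omega^\bullet(J\setminus J'),$$
so (3) is equivalent to the same bounds on $Q^\bullet_k$.

We use one result about the recursion.

**Theorem 0** ([BBCCN]; [BBCKS, Theorem 2.17]). *On an admissible curve, topological recursion with $\omega_{0,1}=\lambda$, $\omega_{0,2}=B$ and residues at $\mathcal T$ produces symmetric differentials $\omega_{g,n}$. The family $\omega_n^{\rm TR}=\sum_g\hbar^{2g-2+n}\omega_{g,n}$ satisfies (3). For $2g-2+n>0$, the poles of $\omega_{g,n}$ lie in $\mathcal T$, and*
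$$\omega_{g,n}(z,J)=\langle B(z,\cdot),\omega_{g,n}(\cdot,J)\rangle,\qquad \langle\xi,\alpha\rangle:=\sum_{p\in\mathcal T}\operatorname*{Res}_{z=p}\ \alpha(z)\int_p^z\xi. \tag{4}$$

For general $X$, apply the cited theorem to discs around $\mathcal T$ and extend to $\Sigma$ by (4). The two unstable terms of (3) follow by counting the orders of $y$ and $dx$. Equations (3) and (4) fix our sign convention. The theorem also holds if a symmetric holomorphic bidifferential is added to $B$.

### 2.3 Non-perturbative differentials

For a one-form $\xi$ holomorphic near $\mathcal T$, put
$$F(\xi)=\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\langle\xi^{\otimes n},\omega_{g,n}\rangle,$$
$$\Theta(\xi,w)=\sum_{m\in\mathbb Z^{\mathsf g}}\exp\big(\pi i\,m\cdot\tau m+2\pi i\,m\cdot w+F(\xi+2\pi i\,m\cdot v)\big).$$
Each $\hbar$-coefficient of $F$ is a polynomial in finitely many Taylor coefficients of $\xi$. Hence $\Theta=\theta(w)+O(\hbar)$, and each coefficient of $\Theta$ is a finite combination of derivatives of $\theta$. By (4), pairing with $2\pi i v_j$ is integration over $\mathcal B_j$. So $\Theta$ is the theta series of [EM, BoE].

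Let $\mathsf D_z$ be the derivative with respect to $(\xi,w)$ in the direction $(B(z,\cdot),v(z))$. Take a power series $\eta$ of meromorphic one-forms holomorphic on $U\cup\mathcal T$, and take $w\in\mathbb C[[\hbar]]^{\mathsf g}$ with $\theta(w_0)\ne0$. The *non-perturbative differentials* are
$$\omega_n^{\eta,w}=\delta_{n1}(\hbar^{-1}\lambda+\eta)+\delta_{n2}B+\mathsf D_{z_1}\cdots \mathsf D_{z_n}\log\Theta(\eta,w). \tag{5}$$
If $\mathsf g=0$ and $\eta=0$, they equal $\omega_n^{\rm TR}$.

### 2.4 Results

In the following conditions, $x$ is a local coordinate centred at $\pi(p)$.

**(H)** At every $p\notin\mathcal T$, the matrix one-form $M(z)\,dx(z)$ is holomorphic.

**(T)** At every $p\in\mathcal T$, the projector $\Pi=\sum_{z\in Z(x)}M(z)$ is holomorphic, and $\Pi L\Pi$ has at most a simple pole. Its residue $\mathcal N$, acting on the image of $\Pi(0)$, is nilpotent. The sizes $\mu_1\ge\mu_2\ge\cdots$ of its Jordan blocks over $\mathbb C((\hbar))$ satisfy $\mu_1+\dots+\mu_j\le\lceil jr/s\rceil$.

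When $s=r+1$, condition (T) simply says that $\Pi$ and $\Pi L\Pi$ are holomorphic.

**Theorem A.** *For a system with admissible spectral curve, the following are equivalent.*

1. *Conditions (H) and (T) hold.*
2. *The correlators satisfy the loop equations, and the $\hat\omega_n$ with $n\ge2$ have poles only at $\mathcal T$.*
3. *There is a pair $(\eta,w)$ such that $\omega_n=\omega_n^{\eta,w}$ for all $n\ge1$.*

*In that case, for every divisor $D=\sum_{i=1}^N([a_i]-[b_i])$ on $\widetilde U$,*
$$\det K(a_i,b_j)=\frac{\prod_{i<j}E(a_i,a_j)E(b_j,b_i)}{\prod_{i,j}E(a_i,b_j)}\;e^{\int_D\eta}\;\frac{\Theta\big(\eta+\int_DB,\ w+\int_Dv\big)}{\Theta(\eta,w)}. \tag{6}$$
*The pair $(\eta,w)$ is unique up to adding $(2\pi i\,m\cdot v,\ m'+\tau m)$ with $m,m'\in\mathbb Z^{\mathsf g}$.*

The local conditions can usually be read off from leading terms. Call a pole $x=0$ of $\nabla$ *semisimple* if, in some holomorphic frame, the matrix $x^{q}x^{-\Lambda}Lx^{\Lambda}$ is holomorphic in a root of $x$ and has distinct eigenvalues at $x=\hbar=0$. Here $q\ge1$ is rational, and $\Lambda$ is a rational diagonal matrix with $|\Lambda_i-\Lambda_j|<1$. Call the pole *generic* if one can take $\Lambda=0$.

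If $L$ depends holomorphically on times $t_j$, a *Lax partner* is a series $R_j$ with $[\hbar\partial_x-L,\hbar\partial_{t_j}-R_j]=0$. Its leading term commutes with $L_0$ and has eigenvalue $\sigma_j(z)=\operatorname{tr}(R_{j,0}M_0(z))$.

**Proposition B.** *Let $c\in X$. In each of the following cases, the turning points above $c$ are admissible, and (H) and (T) hold above $c$.*

*(a) The matrix $L$ and a possibly empty set of Lax partners are holomorphic at $c$, the functions $y,\sigma_j$ jointly separate the points of $\pi^{-1}(c)$, and $dy\neq0$ at the ramified ones.*

*(b) The point $c$ is a semisimple pole.*

Taking no Lax partners in (a) gives the following.

**Corollary C.** *Suppose that all poles are semisimple and that the spectral curve is smooth away from the poles. Then $\omega_n=\omega_n^{\eta,w}$ for some $(\eta,w)$, and (6) holds.*

This includes every system without poles whose Hitchin spectral curve is smooth and connected.

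Say that a system is of *topological type* if $\omega_n=\omega_n^{\rm TR}$ for all $n$, for some choice of $\omega_{0,2}$. This is the conclusion of the main theorem of [BEM].

**Corollary D.** *A system with admissible spectral curve is of topological type if and only if (H) and (T) hold, $\mathsf g=0$, and $\hat\omega_1$ has no pole outside $\mathcal T$.*

*Above a generic pole, the last condition says that the irregular times and formal monodromy exponents of $\nabla$ are independent of $\hbar$.*

For such systems, (6) with $N=1$ is the kernel formula in [BEM, Conjecture 5.1]. That formula and the necessity of $\mathsf g=0$ can also be obtained by the KP methods of [ABDKS1, ABDKS2]. The new part of Corollary D is the criterion itself.

**Corollary E.** *Let $L(x,t)$ be a rational system with irreducible spectral curve. Suppose its poles $c_i(t)$, one of which is $\infty$, are generic, with irregular times and formal monodromy exponents independent of $\hbar$. Suppose it has a Lax partner $R=xR'(t,\hbar)+R''(t,\hbar)$ such that $R'_0$ is a rank one projector. Then the spectral curve is rational and admissible, and the system is of topological type.*

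The Jimbo–Miwa–Ueno flow of a first irregular time at $\infty$ has this form. So Corollary E applies, in any rank, to all $\hbar$-power-series solutions of those equations that have an irregular singularity and an irreducible spectral curve.

**Proposition F.** *A rational system satisfies $\omega_n(-\hbar)=(-1)^n\omega_n(\hbar)$ for all $n$ if and only if $L(x,-\hbar)=\Gamma^{-1}L(x,\hbar)^T\,\Gamma$ for some $\Gamma\in GL_d(\mathbb C[[\hbar]])$.*

The idea of the proof of Theorem A is as follows. At each order in $\hbar$, the loop equations determine the correlators up to holomorphic differentials, which together form one power series on $\mathbb C^{\mathsf g}$. The WKB solutions have constant monodromy on $U$. This forces that series to come from a variation of $(\eta,w)$.

## 3. Formal projectors

The first lemma is the standard construction of adiabatic projectors; compare [Ne].

**Lemma 1.** *Let $\mathcal O$ be a commutative $\mathbb C$-algebra with a derivation $\partial$. Let $A\in\mathrm{Mat}_d(\mathcal O)[[\hbar]]$ and $\mathcal D=\hbar\partial-\operatorname{ad}A$. Let $P_0$ be a projector commuting with $A_0$, such that $\operatorname{ad}A_0$ is bijective on the matrices that are off-diagonal for $P_0$.*

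*Then $P_0$ extends uniquely to a projector $P$ with $\mathcal DP=0$. If $Y$ is off-diagonal for $P$ and $\mathcal DY=0$, then $Y=0$.*

*Proof.* Suppose $P$ is a projector with $\mathcal DP=\hbar^kC+O(\hbar^{k+1})$ and $k\geq 1$. Since $\mathcal D$ is a derivation, $C$ is off-diagonal. Choose an off-diagonal $Y$ with $[A_0,Y]=C$. Conjugation by $1+\hbar^k[Y,P_0]$ changes $P$ by $\hbar^kY+O(\hbar^{k+1})$ and removes $C$. Starting from $P_0$, this proves existence.

The leading coefficient of the difference of two solutions is off-diagonal and commutes with $A_0$, so it vanishes. The same argument proves the last assertion. ∎

Apply the lemma to meromorphic functions on $\Sigma$ above a chart, and to holomorphic functions on open subsets of $U$. This shows that $M$ exists, is meromorphic on $\Sigma$, and is holomorphic on $U$.

By the last assertion of the lemma, the projectors $M(z)$ in one fibre commute. They are orthogonal and sum to $1$ modulo $\hbar$, hence exactly.

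The image of $M$ is a $\nabla$-invariant line, on which $\nabla$ acts as $\hbar d-\lambda+O(\hbar)$. So on $\widetilde U$ it has a generator $\psi$ with $\hbar\partial_x\psi=(L-y)\psi$, unique up to a constant. In particular:

> Every deck transformation of $\widetilde U$ multiplies $\psi$ by a constant in $\mathbb C[[\hbar]]^\times$. $\qquad(7)$

We trivialize forms by $dx$ when convenient. By (1), near the diagonal,
$$K(a,b)=\frac1{x_a-x_b}+\hat\omega_1(b)+O(x_a-x_b).$$
At distinct points $z,z'$ of one fibre, $\phi(z')\psi(z)=0$. Hence $K$ is regular there, with value $\phi(z')\partial_x\psi(z)$. With the convention $K(z,z):=\omega_1(z)$, we get
$$K(z,z')=\hbar^{-1}\phi(z')L\psi(z)\qquad\text{for all }z,z'\text{ in one fibre}. \tag{8}$$
With the same convention, the cycle expansion of a determinant gives $\omega^\bullet(z_1,\dots,z_n)=\det K(z_i,z_j)$.

The expansion of $K$ shows that $\hat\omega_2$ is regular on the diagonal. For $n\ge3$, the simple poles of (2) at $z_1=z_2$ cancel between cycles that differ by exchanging adjacent entries $1$ and $2$. Therefore:

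> For $n\ge2$, $\hat\omega_n$ has poles only where some $z_i$ is a pole of $M\,dx$. $\qquad(9)$

In particular, the correlators form a family.

Fix a small disc $\Delta\subset U$ on which $x$ is a coordinate, and lift it to $\widetilde U$. For $a,b\in\Delta$, put
$$\alpha_a(x)=S(x,\pi a)\psi(a),\qquad \beta_b(x)=\phi(b)S(\pi b,x).$$
Then $K(a,z)=\phi(z)\alpha_a$ and $K(z,b)=\beta_b\psi(z)$.

**Lemma 2.** *Near any $c\notin\pi(\Delta)$, some $d$ of the $\alpha_a$ form a holomorphic frame. The same holds for the $\beta_b$.*

*Proof.* Suppose a covector $\ell$ annihilates all $\alpha_a(c)$ modulo $\hbar$. By analytic continuation this holds for all $a\in\widetilde U$. The vectors $\psi_0(a)$ over a fibre form a basis, so $\ell S_0(c,x)=0$ for all $x$. Taking the residue at $x=c$ gives $\ell=0$. The proof for $\beta_b$ is the same. ∎

## 4. A local exponential formula

This section proves a form of the boson–fermion correspondence; compare [ABDKS2, §1.2]. We identify points of $\Delta$ with their coordinates.

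Call $k$ a *local kernel* if $k(z,z')-1/(z-z')$ is holomorphic on $\Delta^2$. Let $W_1[k]$ be the diagonal value of this difference. For $n\ge2$, let $W_n[k]$ be the cyclic sum (2). As in §3, the function $G_n[k]=W_n[k]-\delta_{n2}(z_1-z_2)^{-2}$ is holomorphic.

For $D=\sum_{i=1}^N([a_i]-[b_i])$ in $\Delta$, let $\mathbf k$ be the matrix $(k(a_i,b_j))$, and put
$$h_D=\frac{\det\mathbf k}{\det\big(1/(a_i-b_j)\big)},\qquad k^D(z,z')=k(z,z')-\sum_{i,j}k(z,b_j)(\mathbf k^{-1})_{ji}\,k(a_i,z').$$
By Cauchy's determinant formula and antisymmetry, $h_D$ is holomorphic on $\Delta^{2N}$ and equals $1$ at $a=b$.

Put $\rho(z)=\prod_i(z-b_i)/(z-a_i)$. The Schur complement formula gives
$$\tilde k^D(z,z'):=\frac{\rho(z)}{\rho(z')}\,k^D(z,z')=\frac{h_{D+[z]-[z']}}{(z-z')\,h_D}.$$
So $\tilde k^D$ is a local kernel, depends holomorphically on $(a,b)$ near $a=b$, and equals $k$ at $a=b$. Moreover $W_n[\tilde k^D]=W_n[k^D]+\delta_{n1}\rho'/\rho$.

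Write $\int_D^{(j)}$ for integration over $D$ in each of $j$ variables.

**Lemma 3.** *As Taylor series in $a$ at $a=b$,*
$$\log h_D=\sum_{j\ge1}\frac1{j!}\int_D^{(j)}G_j[k],\qquad G_n[\tilde k^D](J)=\sum_{j\ge0}\frac1{j!}\int_D^{(j)}G_{n+j}[k](J,\cdot).$$

*Proof.* First let $N=1$. As $\zeta\to a$, direct expansion gives
$$k^D(z,\zeta)=\frac{k(z,b)}{k(a,b)(\zeta-a)}+O(1),$$
$$k^D(\zeta,z')=(\zeta-a)\,k(a,b)\,\partial_a\frac{k(a,z')}{k(a,b)}+O((\zeta-a)^2),$$
$$W_1[k^D](\zeta)=\frac1{\zeta-a}+\partial_a\log k(a,b)+O(\zeta-a).$$
The first two expansions give
$$\partial_ak^D(z,z')=-\lim_{\zeta\to a}k^D(z,\zeta)k^D(\zeta,z').$$
Thus $\partial_a$ inserts the point $a$ into each link of a cycle, and $\partial_aW_n[k^D](J)=W_{n+1}[k^D](a,J)$ for $n\geq1$.

Set $g_0(a)=\log h_D$ and $g_n(a;J)=G_n[\tilde k^D](J)$. The last identity and the third expansion give
$$\partial_ag_n(a;J)=g_{n+1}(a;a,J)\qquad(n\ge0).$$
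Integrate repeatedly from $b$. After $j$ steps the remainder is $O((a-b)^j)$. By symmetry, a $j$-fold ordered integral is $1/j!$ times the full integral. This proves the case $N=1$.

For $D=D'+D''$, taking Schur complements in two stages gives $h_D[k]=h_{D'}[k]\,h_{D''}[\tilde k^{D'}]$. It also shows that $\tilde k^D$ is obtained by applying the two transformations in succession. The general case follows by induction on $N$. ∎

We need two consequences for $k=K$. First, define
$$f_N=\det K(a_i,b_j)\ \frac{\prod_{i,j}E(a_i,b_j)}{\prod_{i<j}E(a_i,a_j)E(b_j,b_i)}.$$
This function is meromorphic on $\widetilde U^{2N}$ and holomorphic on $\Delta^{2N}$. Since $B=d\,d\log E$, we have
$$\log(h_D/f_N)=\tfrac12\int_D^{(2)}\big(B-(z_1-z_2)^{-2}\big).$$
Hence, as Taylor series at $a=b$,
$$\log f_N=\sum_{n\ge1}\frac1{n!}\int_D^{(n)}\hat\omega_n. \tag{10}$$

Second, put $\omega_n^D=W_n[K^D]+\delta_{n1}\hbar^{-1}\lambda$. Since $-\rho'/\rho=\int_D(z-\zeta)^{-2}d\zeta$,
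$$\omega_n^D(J)=\sum_{j\ge0}\frac1{j!}\int_D^{(j)}\omega_{n+j}(J,\cdot). \tag{11}$$
For distinct $b_i$, every Taylor coefficient of either side is meromorphic in $J\in\Sigma^n$. So (11) holds on all of $\Sigma^n$.

## 5. Equivalence of statements 1 and 2 of Theorem A

Loop equations are expressed through characteristic polynomials in [BBE, BEM2]. We apply that idea to a single block, and also prove a converse.

Fix $p\in\mathcal T$. Let $e_k$ denote the $k$-th elementary symmetric function, applied to the eigenvalues when its argument is a matrix. Put
$$q_k(A)=e_k\big(\Pi(L+A)\Pi\big).$$
This is a polynomial in the entries of $A$, with coefficients meromorphic in $x$.

**Lemma 4.** *Condition (T) holds at $p$ if and only if all coefficients of $q_k$ are $O(x^{-\nu_k})$ for $1\le k\le r$.*

*Proof.* Assume the bounds. Since $\nu_1=0$, both $\operatorname{tr}(\Pi L)$ and $\operatorname{tr}(\Pi A)$ are holomorphic. So $\Pi$ is holomorphic. The linear part of $q_2$ is
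$$\operatorname{tr}(\Pi L)\operatorname{tr}(\Pi A)-\operatorname{tr}(\Pi L\Pi A).$$
Since $\nu_2\le1$, the matrix $\Pi L\Pi$ has at most a simple pole.

We may therefore assume these two properties in both directions. In a holomorphic frame of the image of $\Pi$, the bounds become
$$e_k(\mathcal N+xA')=O\big(x^{1+\lfloor s(k-1)/r\rfloor}\big)$$
for an arbitrary $r\times r$ matrix $A'$. They force $\mathcal N$ to be nilpotent. Put $\mathcal N$ in Jordan form, and let $j(k)=\min\{j:\mu_1+\dots+\mu_j\ge k\}$.

A principal $k\times k$ submatrix of $\mathcal N$ meets at least $j(k)$ Jordan blocks, and it has a zero column for each block it meets. Hence $e_k(\mathcal N+xA')=O(x^{j(k)})$. This order is attained by choosing $A'$ to close $j(k)$ Jordan chains, of total length $k$, into cycles.

So the bounds say that $j(k)>s(k-1)/r$ for all $k$. It suffices to test $k=\mu_1+\dots+\mu_j$. There the inequality reads $k\le\lceil jr/s\rceil$. ∎

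For $N$-tuples $a,b$, put
$$\mathcal Q_k(x;a,b)=\sum_{I\subset Z,\ |I|=k}\det K(I\sqcup a,\ I\sqcup b).$$
Then $\mathcal Q_k(x;J,J)=Q_k^\bullet(x;J)$. Let $q_k^{(n)}(A_1,\dots,A_n)$ be the coefficient of $t_1\cdots t_n$ in $q_k(\sum t_iA_i)$.

Expand each determinant in minors of the block $(K(a_i,b_j))$, and use the identity
$$\det\begin{pmatrix}P&Y\\Y'&0\end{pmatrix}=(-1)^n[t_1\cdots t_n]\det\big(P+Y\operatorname{diag}(t_1,\dots,t_n)\,Y'\big).$$
Together with (8), this gives
$$\mathcal Q_k=\sum_{n=0}^N\ \sum_{\substack{i_1<\dots<i_n\\ j_1<\dots<j_n}}\pm\,\hbar^{n-k}\,C_{\mathbf i\mathbf j}\ q_k^{(n)}\big(\alpha_{a_{i_1}}\beta_{b_{j_1}},\dots,\alpha_{a_{i_n}}\beta_{b_{j_n}}\big). \tag{12}$$
Here $C_{\mathbf i\mathbf j}$ is the complementary minor of $(K(a_i,b_j))$. It is independent of $x$, and equals $1$ when $n=N$.

**Proof of 1 ⇒ 2.** The statement on poles follows from (H) and (9). The loop equations follow from Lemma 4 and (12) with $a=b=J$, because the $\alpha$'s and $\beta$'s are holomorphic at $x=0$.

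**Proof of 2 ⇒ 1.** Condition (H) is automatic on $U$, so let $p\notin U\cup\mathcal T$. For $N=1$ we have
$$\omega_1^D(z)-\omega_1(z)=-\frac{\beta_bM(z)\alpha_a}{K(a,b)}\,dx.$$
By (11), no Taylor coefficient of this expression at $a=b$ has a pole at $z=p$. By analytic continuation, $\beta_bM\alpha_a\,dx$ is holomorphic at $p$ for all $a,b\in\Delta$. Lemma 2 now gives (H).

Next let $p\in\mathcal T$. The Schur complement formula and (11) give
$$\frac{\mathcal Q_k(x;a,b)}{\det K(a_i,b_j)}=\sum_{I\subset Z,\ |I|=k}(\omega^D)^\bullet(I)=\sum_{j\ge0}\frac1{j!}\int_D^{(j)}Q_k(x;\cdot).$$
By (3) and analytic continuation in $(a,b)$, we get $\mathcal Q_k=O(x^{-\nu_k})$. Induction on $N$ in (12) gives the same bound for $q_k^{(N)}(\alpha_{a_1}\beta_{b_1},\dots,\alpha_{a_N}\beta_{b_N})$, for all $a_i,b_i\in\Delta$. By Lemma 2 and multilinearity, the bound holds for all coefficients of $q_k$. Lemma 4 gives (T). ∎

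## 6. Solutions of the loop equations

The next lemma proves 3 ⇒ 2. For simple ramification, see also [ABDKS2].

**Lemma 5.** *The family $\omega^{\eta,w}$ satisfies the loop equations. For $n\ge2$, the poles of $\hat\omega_n^{\eta,w}$ lie in $\mathcal T$.*

*Proof.* The statement on poles follows from (4) and (5).

For $\xi$ holomorphic on $U\cup\mathcal T$, put
$$\omega_n^{[\xi]}=\delta_{n1}(\hbar^{-1}\lambda+\xi)+\delta_{n2}B+\mathsf D_{z_1}\cdots\mathsf D_{z_n}F(\xi).$$
Compute the pairing $\langle\xi,\cdot\rangle$ by integrating over small fixed circles around $\mathcal T$. Take $x$ so small that $Z(x)$ lies inside these circles. Then $\langle\xi,B(z,\cdot)\rangle=\xi(z)$ for $z\in Z$. So for each block $P$ that meets $Z$,
$$\omega^{[\xi]}_{|P|}(P)=\sum_{j\ge0}\frac1{j!}\big\langle\xi^{\otimes j},\omega^{\rm TR}_{|P|+j}(P,\cdot)\big\rangle.$$
Multiplying over the blocks gives
$$Q_k^{[\xi]}(x;J)=\sum_{j\ge0}\frac1{j!}\big\langle\xi^{\otimes j},Q_k^{\rm TR}(x;J,\cdot)\big\rangle.$$
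The sum is finite at each order in $\hbar$. By Theorem 0, $\omega^{[\xi]}$ satisfies (3).

Let $\Theta_m$ be the $m$-th summand of $\Theta$. Replacing $\Theta$ by $\Theta_m$ in (5) gives $\omega^{[\eta+2\pi i m\cdot v]}$. The expression $\Theta\cdot(\omega^{\eta,w})^\bullet$ is linear in $\Theta$ and its derivatives, so
$$\Theta\cdot(\omega^{\eta,w})^\bullet=\sum_m\Theta_m\cdot\big(\omega^{[\eta+2\pi i m\cdot v]}\big)^\bullet.$$
At each order in $\hbar$, the summand is a Gaussian in $m$ times a polynomial in $m$. The bounds on $Q_k^\bullet$ are linear in $\omega^\bullet$, so they pass to the sum. ∎

**Lemma 6.** *Let $\omega,\omega'$ be families satisfying the loop equations. Suppose that, for some $\ell\ge0$, we have $\omega_n-\omega_n'=\hbar^\ell\varepsilon_n+O(\hbar^{\ell+1})$ for all $n$. Then no $\varepsilon_n$ has a pole at $\mathcal T$.*

*Proof.* Fix $p\in\mathcal T$ and $J$, and put $f(z)=\varepsilon_{|J|+1}(z,J)/dx$. Expand $Q_k-Q_k'$ by telescoping the products. Each term has one factor $\omega-\omega'$ and at most $k-1$ other factors. Only $\omega_1$ and $\omega_1'$ contain a negative power of $\hbar$. So the coefficient of $\hbar^{\ell-k+1}$ is
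$$c_k(x)=\sum_{z\in Z}f(z)\,e_{k-1}\big(y(z'):z'\in Z\setminus z\big)=O(x^{-\nu_k}).$$
Lagrange interpolation gives
$$f(z)\prod_{z'\in Z\setminus z}\big(y(z)-y(z')\big)=\sum_{k=1}^r(-1)^{k-1}y(z)^{r-k}c_k(x).$$
Since $r$ and $s$ are coprime, the product on the left has order exactly $(r-1)(s-r)$ in $\zeta$.

If $s=r+1$, then every $\nu_k$ is $0$, and the right side is holomorphic. If $s<r$, then $-r\nu_k\ge(k-1)(s-r)-(r-1)$, so the right side has order at least $(r-1)(s-r)-(r-1)$.

In both cases $f=O(\zeta^{1-r})$. Hence $f\,dx$ is holomorphic at $p$. ∎

## 7. Completion of the proof of Theorem A

Write $u_D=\int_Dv\in\mathbb C^{\mathsf g}$.

**Lemma 7.** *Let $G\in\mathbb C[[u_1,\dots,u_{\mathsf g}]]$. Suppose that for every $N$ there is a holomorphic function $\varphi_N$ on $\Delta^{2N}$ whose Taylor series in $a$ at $a=b$ is $G(u_D)$, for every $b$. Then $G$ is entire and $\varphi_N=G(u_D)$.*

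*Proof.* The case $\mathsf g=0$ is trivial. Otherwise choose $b\in\Delta^{\mathsf g}$ with $\det v_i(b_j)\ne0$. The map $a\mapsto u_D$ has a local inverse $a(u)$ on a polydisc around $0$.

Repeat each of the tuples $a(u)$ and $b$ exactly $k$ times, and substitute them into $\varphi_{k\mathsf g}$. The result is holomorphic on the same polydisc and has Taylor series $G(ku)$. Since $k$ is arbitrary, $G$ is entire. The identity theorem gives $\varphi_N=G(u_D)$. ∎

### Monodromy

Put
$$f_N^{\eta,w}=e^{\int_D\eta}\ \Theta\big(\eta+\textstyle\int_DB,\ w+u_D\big)\big/\Theta(\eta,w).$$
This function is holomorphic on $\widetilde U^{2N}$. Taylor's formula and (5) give, as Taylor series at $a=b$,
$$\log f_N^{\eta,w}=\sum_{n\ge1}\frac1{n!}\int_D^{(n)}\hat\omega_n^{\eta,w}. \tag{13}$$

Move $a_1$ around a loop $\gamma$ in $U$ whose class in $H_1(\Sigma)$ is $m'\cdot\mathcal A+m\cdot\mathcal B$. Every class occurs. Then $u_D$ increases by $m'+\tau m$, and $\int_DB$ increases by $2\pi i\,m\cdot v$. We claim that $f_N$ and $f_N^{\eta,w}$ are each multiplied by a factor of the form
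$$\chi\cdot\exp(-\pi i\,m\cdot\tau m-2\pi i\,m\cdot u_D),\qquad \chi\in\mathbb C[[\hbar]]^\times\text{ constant}. \tag{14}$$

For $f_N$, this follows from (7) and the transformation law of the prime form [Fay]:
$$E(\gamma a,b)=\pm\exp\Big(-\pi i\,m\cdot\tau m-2\pi i\,m\cdot\int_b^av\Big)E(a,b).$$
The choice of spin structures affects only the signs.

For $f_N^{\eta,w}$, shift the summation index in $\Theta$ by $m$. This gives (14) with
$$\chi=\exp\Big(\oint_\gamma\eta-2\pi i\,m\cdot w\Big). \tag{15}$$

We shall use a classical fact: an entire function of $u$ with the same quasi-periodicity as $\theta(w_0+u)$ is a constant multiple of it.

### Proof of 2 ⇒ 3

We construct $(\eta,w)$ order by order.

*Order zero.* Apply Lemma 6 with $\ell=0$ to $\omega$ and $\omega^{\rm TR}$. It shows that $\varepsilon_n=\hat\omega_n|_{\hbar=0}$ has no pole at $\mathcal T$. By statement 2, $\varepsilon_n$ is therefore holomorphic on $\Sigma^n$ for $n\ge2$. It is thus a symmetric tensor in the $v_j$. Consequently
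$$\sum_{n\ge2}\frac1{n!}\int_D^{(n)}\varepsilon_n=\Phi(u_D) \tag{16}$$
for a formal power series $\Phi$ that does not depend on $N$.

Apply Lemma 7 to $\varphi_N=e^{-\int_D\varepsilon_1}f_N|_{\hbar=0}$. By (10), the series $G=e^\Phi$ is entire and $\varphi_N=G(u_D)$. This identity extends to $\widetilde U^{2N}$ by analytic continuation.

For $N\ge\mathsf g$, the values of $u_D$ contain an open set. Writing $\mathbf e_j$ for the standard basis vectors, (14) therefore gives
$$G(u+\mathbf e_j)=\chi_jG(u),\qquad G(u+\tau \mathbf e_j)=\chi_j'\,e^{-\pi i\tau_{jj}-2\pi iu_j}G(u),$$
with nonzero constants $\chi_j,\chi_j'$.

Choose $\kappa,w_0\in\mathbb C^{\mathsf g}$ with $e^{\kappa_j}=\chi_j$ and $e^{(\tau\kappa)_j-2\pi iw_{0,j}}=\chi_j'$. Then $e^{-\kappa\cdot u}G(u)$ has the quasi-periodicity of $\theta(w_0+u)$. Since $G(0)=1$, we obtain $\theta(w_0)\ne0$ and
$$G(u)=e^{\kappa\cdot u}\,\theta(w_0+u)/\theta(w_0).$$
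Comparing the derivatives of $\log G$ at $0$ with (5), we find that $\omega\equiv\omega^{\eta,w}$ modulo $\hbar$ for $(\eta,w)=(\varepsilon_1+\kappa\cdot v,\ w_0)$.

*Order $\ell\ge1$.* Suppose that $\omega_n-\omega_n^{\eta,w}=\hbar^\ell\varepsilon_n+O(\hbar^{\ell+1})$ for all $n$. By Lemmas 5 and 6, no $\varepsilon_n$ has a pole at $\mathcal T$.

Replace $\eta$ by $\eta+\hbar^\ell\varepsilon_1$. Since $F=O(\hbar)$, this makes $\varepsilon_1=0$ and leaves the other $\varepsilon_n$ unchanged. All $\varepsilon_n$ are now holomorphic. Define $\Phi$ by (16). Equations (10) and (13) give
$$f_N/f_N^{\eta,w}=1+\hbar^\ell\,\Phi(u_D)+O(\hbar^{\ell+1}). \tag{17}$$

Apply Lemma 7 to
$$\varphi_N=\theta(w_0)\,e^{-\int_D\eta_0}\,[\hbar^\ell]\big(f_N-f_N^{\eta,w}\big).$$
It shows that $\theta(w_0+u)\Phi(u)$ is entire. So $\Phi$ is meromorphic on $\mathbb C^{\mathsf g}$, and (17) holds on $\widetilde U^{2N}$.

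By (14), the left side of (17) has constant multipliers. Hence $\Phi$ changes by an additive constant under each of the $2\mathsf g$ basic periods.

The function $\partial_j\log\theta(w_0+u)$ is invariant under $\mathbf e_k$ and changes by $-2\pi i\delta_{jk}$ under $\tau\mathbf e_k$. So we can choose $\kappa,w'\in\mathbb C^{\mathsf g}$ such that
$$\Phi(u)-\kappa\cdot u-\sum_jw'_j\,\partial_j\log\theta(w_0+u)$$
is invariant under all periods. Its product with $\theta(w_0+u)$ is entire. By the classical fact above, it is constant.

Now replace $(\eta,w)$ by $(\eta+\hbar^\ell\kappa\cdot v,\ w+\hbar^\ell w')$. By (5), the change in $\omega_n^{\eta,w}$ modulo $\hbar^{\ell+1}$ is
$$\hbar^\ell\prod_{i=1}^n\big(v(z_i)\cdot\partial_u\big)\Phi\Big|_{u=0}=\hbar^\ell\varepsilon_n.$$
This completes the induction. The corrections converge $\hbar$-adically, which proves statement 3.

### The kernel formula and uniqueness

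By (10) and (13), $f_N=f_N^{\eta,w}$. This is (6).

Suppose that two pairs give the same correlators. By (5), their forms $\eta$ have the same polar parts, so they differ by a holomorphic form. The multipliers (15) of the two pairs also agree. The $\mathcal A$-cycles show that the difference of the forms is $2\pi i\,m\cdot v$ with $m\in\mathbb Z^{\mathsf g}$. The $\mathcal B$-cycles then show that the difference of the vectors $w$ lies in $\tau m+\mathbb Z^{\mathsf g}$. Theorem A is proved. ∎

## 8. Proofs of the remaining statements

### Proposition B

(a) Fix $p$ above $c$. The spectral projector of $L_0(x)$ for the eigenvalues near $y(p)$ is holomorphic near $c$. By Lemma 1 it extends to a holomorphic flat projector. By uniqueness, this extension is the sum of the $M(z)$ with $y(z)$ near $y(p)$.

Let $R_j$ be a Lax partner, and put $\mathcal D_j=\hbar\partial_{t_j}-\operatorname{ad}R_j$. This operator commutes with $\hbar\partial_x-\operatorname{ad}L$. So $\mathcal D_jM$ is flat and off-diagonal for $M$, and it vanishes by Lemma 1.

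Now apply Lemma 1 to $\mathcal D_j$ and to the spectral projector of $R_{j,0}$ for the eigenvalues near $\sigma_j(p)$. By uniqueness, the sum of the $M(z)$ with $\sigma_j(z)$ near $\sigma_j(p)$ is holomorphic at $c$.

By the separation hypothesis, the product of all these projectors is the sum of the $M(z)$ over the sheets through $p$. This sum is therefore holomorphic. If $p$ is unramified, this gives (H). If $p$ is ramified, then $s=r+1$, and (T) holds because $L$ is holomorphic.

(b) Apply Lemma 1 to the ring of germs holomorphic in a root of $x$, with
$$\partial=x^q\partial_x,\qquad A=x^q\big(x^{-\Lambda}Lx^\Lambda-\hbar\Lambda/x\big).$$
It shows that $x^{-\Lambda}Mx^\Lambda$ is bounded. Hence $M=O(|x|^{-1+\epsilon})$ for some $\epsilon>0$. So the meromorphic form $M\,dx$ has no pole above $c$.

The eigenvalues of $x^qL_0$ have distinct limits, so $x^qy\to0$ on at most one sheet. A turning point would give at least two such sheets. Hence there is no turning point above $c$. ∎

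### Corollary D

Assume the listed conditions. Theorem A applies. The form $\eta$ has no poles, so $\eta=0$ because $\mathsf g=0$. Hence $\omega=\omega^{\rm TR}$.

Conversely, suppose the system is of topological type. By Theorem 0, statement 2 of Theorem A holds, and $\hat\omega_1$ has poles only at $\mathcal T$. So (H), (T) and statement 3 hold. For $n\ge3$ we have $\omega_n=O(\hbar)$. By (5), $\log\theta(w_0+u)$ is then a polynomial of degree at most two. Thus $\theta$ has no zeros, which forces $\mathsf g=0$.

At a generic pole, Lemma 1 shows that the projectors $M(z)$ are holomorphic in $x$. Holomorphic generators of their images diagonalize $\nabla$. The diagonal entries of the new matrix $L$ are $\operatorname{tr}(LM)$ plus holomorphic terms. So the polar part of $\hbar\omega_1$ consists of the irregular times and the formal monodromy exponent. It equals the polar part of $\lambda$ exactly when these are independent of $\hbar$. ∎

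### Corollary E

Since $R_0'$ is a rank one projector,
$$\det(\sigma-R_0)=P_1(\sigma)-xP_2(\sigma)\qquad\text{with }P_2\ne0.$$
This is the characteristic polynomial of $\sigma\in\mathbb C(\Sigma)$ over $\mathbb C(x)$. So it is a power of a monic irreducible polynomial with coefficients in $\mathbb C[x]$. It has degree one in $x$, so it is itself irreducible.

Hence $\mathbb C(\Sigma)=\mathbb C(x,\sigma)=\mathbb C(\sigma)$, and $P_1,P_2$ are coprime. In particular, $\mathsf g=0$ and $\sigma$ separates the points of $\Sigma$.

Near a point that is not above a pole, $x=P_1/P_2$ is holomorphic in $(\sigma,t)$. The function $y$ is meromorphic in $(\sigma,t)$ and bounded, so it is holomorphic too.

Take the trace of the order-$\hbar$ term of the Lax equation against $M_0$. This gives $\partial_ty|_x=\partial_x\sigma|_t$, as in [BEM]. Equivalently,
$$y_t\,x_\sigma-x_t\,y_\sigma=1.$$
So $y_\sigma\ne0$ wherever $x_\sigma=0$.

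Proposition B(a) now applies away from the poles, and Proposition B(b) applies at the poles. Corollary D completes the proof. ∎

### Proposition F

Put $L^\vee(x,\hbar)=L(x,-\hbar)^T$. Its projectors are $M(z,-\hbar)^T$. Transposition reverses the cycles in (2), so its correlators are $(-1)^n\omega_n(-\hbar)$. Conjugation by a constant matrix preserves correlators. This proves sufficiency, as in [BBE].

Conversely, suppose $L$ and $L^\vee$ have the same correlators. Equation (10), which holds for every system, gives $K^\vee=K$. Thus $\phi^\vee(b)\psi^\vee(a)=\phi(b)\psi(a)$ for all $a,b$.

By Lemma 2, the values of each of $\phi,\phi^\vee,\psi,\psi^\vee$ span modulo $\hbar$. Hence $\psi^\vee=C\psi$ for a constant $C\in GL_d(\mathbb C[[\hbar]])$. The differential equations then give $(L^\vee C-CL)\psi=0$ on $\widetilde U$. The vectors $\psi$ over a fibre form a basis, so $L^\vee=CLC^{-1}$. Take $\Gamma=C^T$. ∎
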